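\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\mfd}{\mathcal{M}(n,D)}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\dimH}{\dim_{\mathrm{Haus}}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\renewcommand{\labelenumi}{\roman{enumi})}

\title[Codimension one collapse and the segment domain]{Codimension one collapse and the shape of the segment domain}
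\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Gromov--Hausdorff convergent sequence of closed $n$-manifolds with $|\sec|\le 1$ and diameter at most $D$. Roos proved that the limit has dimension at least $n-1$ if and only if the quotient $\vol(B_r(x))/\inj(x)$ is uniformly bounded from below along the sequence. We give a short proof of this theorem which uses no collapsing theory. Its main step is that the segment domain of a point contains its own convex hull scaled by the factor $1/(2+2D)$. The segment domain is therefore comparable to an ellipsoid, and both implications can be read off from the two shortest axes of this ellipsoid.
\end{abstract}

\maketitle

\section{Introduction}

We write $\mfd$ for the class of closed connected Riemannian $n$-manifolds $M$ with $|\sec^M|\le 1$ and $\diam(M)\le D$. A Gromov--Hausdorff limit of manifolds in $\mfd$ can have dimension less than $n$, and in that case one speaks of \emph{collapse}. The structure of collapsed manifolds was described by Fukaya \cite{Fukaya} and by Cheeger, Fukaya and Gromov \cite{CFG} in terms of singular fibrations with infranil fibers. Building on this theory, Roos found a criterion for the loss of at most one dimension which involves only volumes and injectivity radii (\cite[Theorem 1.1]{Roos}, see also \cite{RoosThesis}).

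\begin{thm}[Roos]\label{Main}
Suppose that a sequence $(M_i)_{i\in\bbN}$ in $\mfd$ has the compact metric space $Y$ as its Gromov--Hausdorff limit. The following three conditions are equivalent.
\begin{enumerate}
\item $\dimH(Y)\ge n-1$.
\item For every $r>0$ there is $C>0$ such that
\begin{equation}\label{condition}
C\le \frac{\vol(B^{M_i}_r(x))}{\inj^{M_i}(x)}\qquad\text{for all $i\in\bbN$ and all $x\in M_i$.}
\end{equation}
\item There are $r>0$ and $C>0$ for which \eqref{condition} holds.
\end{enumerate}
Moreover, if \textup{i)} holds, there is $\eps(n,Y)>0$ such that a constant $C=C(n,r,Y)$ works for all $i$ with $\dGH(M_i,Y)<\eps(n,Y)$.
\end{thm}

The last sentence makes precise the notation $C(n,r,Y)$ of \cite{Roos}. For $n\ge2$ the constant has to depend on the finitely many remaining terms, because $M_1$ can be replaced by a tiny flat torus without changing $Y$.

The proof in \cite{Roos}, the only one we know of, first smooths the metrics and replaces them by the invariant metrics of \cite{CFG}. It then uses the fibration of the frame bundle, orbifold structure theorems for $Y$ due to Fukaya and to Naber and Tian, and a refinement of Tapp's estimates for bounded Riemannian submersions. The proof given here needs only textbook comparison geometry in a single tangent space and John's theorem on ellipsoids. It is modelled on the following case.

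\begin{ex}
Let $M$ be a product of circles of lengths $\ell_1\ge\dots\ge\ell_n$, where $n\ge2$. The initial vectors of minimizing geodesics from a point $x$ form a box with sides $\ell_j$, and
\[
\frac{\vol(M)}{\inj(x)}=2\,\ell_1\cdots\ell_{n-1}.
\]
Under a diameter bound, this quotient is small exactly when $\ell_{n-1}$ is small, that is, when the box is close to a subspace of dimension $n-2$.
\end{ex}

In general, the role of the box is played by the \emph{segment domain}
\[
S_x=\{v\in T_xM : d(x,\exp_x v)=|v|\}.
\]
Our main observation is that this set is convex up to a factor which does not deteriorate under collapse.

\begin{prop}\label{Convex}
Let $M\in\mfd$ with $n\ge 2$, and put $\lambda=\frac{1}{2+2D}$. Then for every $x\in M$
\[
\lambda\cdot\conv(S_x)\subset S_x .
\]
\end{prop}

It follows that $S_x$ is comparable to an ellipsoid with semi-axes $a_1\ge\dots\ge a_n$. The volume of $M$ is then comparable to $a_1\cdots a_n$. The shortest axis $a_n$ lies, up to constants, between $\inj(x)$ and the injectivity radius at a second point. With these facts the argument of the example goes through.

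Several ingredients have classical sources. In the flat case $S_x$ is a Dirichlet domain, whose convexity is well known. For surfaces, Gendulphe \cite{Gendulphe} uses Rauch's theorem to compare Dirichlet domains with Euclidean ones. Lemma \ref{Loops} i) is the argument behind Cheeger's bound for the length of closed geodesics \cite{Cheeger}, applied to a loop. Working with the pulled back metric on a tangent space is standard, see \cite{CGT}. Lemma \ref{ShortAxis} rests on Klingenberg's lifting argument, and is a rough off-center analogue of the injectivity radius estimates of Mei and Xu, see \cite{Xu}. The upper volume bound \eqref{upper} is a weak form of the estimate of Cheeger, Gromov and Taylor \cite[Theorem 4.3]{CGT}; we prove it directly. We have not found Proposition \ref{Convex} in the literature.

Section 2 lists the standard facts that we use. Section 3 contains the proof of Proposition \ref{Convex} and the comparison of $a_n$ with the injectivity radius. Theorem \ref{Main} is deduced in Section 4.


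\section{Comparison geometry for bounded curvature and diameter}

From now on $n\ge2$, $M\in\mfd$ and $x\in M$, unless stated otherwise. Balls $B_r(x)$ are open, and $\bbB_r$ is the open ball of radius $r$ about the origin of a tangent space. The material on Riemannian geometry in this section can be found in \cite{CE}, \cite{doCarmo} and \cite{Petersen}.

The set $S_x$ is compact, its boundary is the tangent cut locus, and
\[
\overline{\bbB}_{\inj(x)}\subset S_x\subset\overline{\bbB}_D,\qquad \exp_x(S_x\cap\bbB_r)=B_r(x).
\]
The map $\exp_x$ sends the interior of $S_x$ diffeomorphically onto an open subset of $M$.

The Jacobi field estimates for $|\sec|\le1$ give
\begin{equation}\label{Rauch}
\frac{\sin|v|}{|v|}\,|\xi|\le|d_v\exp_x(\xi)|\le\frac{\sinh|v|}{|v|}\,|\xi| .
\end{equation}
The lower bound holds for $|v|<\pi$. The upper bound holds for all $v$, since Jacobi fields along $t\mapsto\exp_x(tv)$ satisfy $|J''|\le|v|^2|J|$. Thus $\exp_x$ is $L$-Lipschitz on $\overline{\bbB}_D$, where $L=\sinh(D)/D$, and on $\bbB_1$ it changes the lengths of tangent vectors by a factor between $\frac12$ and $2$.

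In particular, $\exp_x$ is a local diffeomorphism on $\bbB_\pi$, and $\tilde g=\exp_x^*g$ is a Riemannian metric there. By the Gauss lemma, $|u|$ changes along a curve in $\bbB_\pi$ by at most the $\tilde g$-length of that curve, and the $\tilde g$-gradient of $h(u)=\frac12|u|^2$ at $u$ is the radial vector $u$. Hessian comparison gives
\begin{equation}\label{Hessian}
\Hess_{\tilde g}h\ \ge\ |u|\cot|u|\cdot\tilde g\ \ge\ \tfrac12\,\tilde g\qquad\text{for }|u|\le1 .
\end{equation}
The absence of conjugate points in $\bbB_\pi$ also has the following well-known consequences.

\begin{lem}[Klingenberg]\label{Klingenberg}
\leavevmode
\begin{enumerate}
\item If $v\in\partial S_x$ and $|v|<\pi$, then at least two minimizing geodesics join $x$ and $\exp_xv$.
\item If $\inj(x)<\pi$, there is a geodesic loop at $x$ of length $2\inj(x)$.
\item A nonconstant geodesic loop at $x$ cannot be smoothly contracted through loops at $x$ of length less than $\pi$.
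\end{enumerate}
\end{lem}

For i) and ii) see \cite[Chapter 13]{doCarmo}. Part iii) holds because such a contraction would lift to a homotopy in $\bbB_\pi$ with fixed endpoints, whereas a geodesic loop lifts to a radial segment, which is not closed.

We use the hinge version of Toponogov's theorem for $\sec\ge-1$, in which only one of the two sides has to be minimizing \cite[Theorem 2.2]{CE}.

\begin{thm}[Toponogov]\label{Toponogov}
If $v\in S_x$ and $w\in T_xM$ are nonzero and form the angle $\theta$, then
\[
\cosh d(\exp_xv,\exp_xw)\le\cosh|v|\cosh|w|-\sinh|v|\sinh|w|\cos\theta .
\]
\end{thm}

Finally, we need one fact about convex bodies \cite{John}.

\begin{thm}[John]\label{John}
For every compact convex set $K\subset\bbR^n$ with nonempty interior there are a point $z$ and a solid ellipsoid $E$ centered at the origin such that $z+E\subset K\subset z+nE$.
\end{thm}


\section{The shape of the segment domain}

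Geodesic loops at $x$ correspond to vectors $w\in T_xM$ with $\exp_xw=x$. In a flat manifold, $S_x$ is the intersection of the half-spaces $\langle\,\cdot\,,w\rangle\le\frac12|w|^2$. The next lemma says that under our curvature bounds only the constant $\frac12$ changes.

\begin{lem}\label{Loops}
\leavevmode
\begin{enumerate}
\item If $v\in S_x$ and $\exp_xw=x$, then $\langle v,w\rangle\le\frac{1+D}{2}|w|^2$.
\item If $v\in\partial S_x$ and $|v|\le\frac12$, there is $w\ne0$ with $\exp_xw=x$ and $\langle v,w\rangle\ge\frac14|w|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
i) We may assume $v,w\neq0$. Since $d(\exp_xv,\exp_xw)=|v|$, Theorem \ref{Toponogov} gives
\[
\cos\theta\le\coth|v|\cdot\frac{\cosh|w|-1}{\sinh|w|}=\coth|v|\cdot\tanh\frac{|w|}2\le\frac{|w|}{2}\coth|v| .
\]
Multiply by $|v||w|$ and use $|v|\coth|v|\le1+|v|\le1+D$.

ii) We work in the tangent space at $y=\exp_xv$, with the metric $\tilde g=\exp_y^*g$ on $\bbB_\pi\subset T_yM$. Define $a\in T_yM$ by $\exp_y(ta)=\exp_x((1-t)v)$. Then $|a|=|v|$ and $d_a\exp_y(a)=-v$. By Lemma \ref{Klingenberg} i) there is $b\ne a$ with $|b|=|a|$ and $\exp_yb=x$.

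The two radial segments join $a$ to $b$ by a curve of $\tilde g$-length $2|v|\le1$. Every curve from $a$ to $b$ of $\tilde g$-length at most $1$ stays in the compact set $\overline{\bbB}_1$, because each of its points is within $\frac12$ of an endpoint. By the Arzel\`a--Ascoli theorem there is a shortest such curve, and it is a $\tilde g$-geodesic $\sigma\colon[0,1]\to\overline{\bbB}_1$. Its image under $\exp_y$ is a geodesic loop $t\mapsto\exp_x(tw)$, with $w\neq0$ since $a\ne b$.

Put $f(t)=\frac12|\sigma(t)|^2$. Then $f(0)=f(1)$, and $f'(0)=\tilde g(a,\sigma'(0))=-\langle v,w\rangle$. By \eqref{Hessian} we have $f''\ge\frac12|w|^2$. Taylor's formula yields
\[
0=f(1)-f(0)\ge-\langle v,w\rangle+\tfrac14|w|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Convex}]
Suppose that $u\in\conv(S_x)$ and $\lambda u\notin S_x$. Then $v=tu$ lies in $\partial S_x$ for some $0<t<\lambda$, and $|v|\le\lambda D<\frac12$. Take $w$ as in Lemma \ref{Loops} ii). The inequality in Lemma \ref{Loops} i) is linear in $v$, so it holds on all of $\conv(S_x)$. Hence
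\[
\tfrac14|w|^2\le t\langle u,w\rangle\le t\,\tfrac{1+D}2|w|^2<\tfrac14|w|^2,
\]
which is absurd.
\end{proof}

\begin{cor}\label{Ellipsoid}
There are $z\in T_xM$ and a solid ellipsoid $E\subset T_xM$ centered at the origin such that
\[
S_x\subset 2nE\qquad\text{and}\qquad t(z+E)\subset S_x\cap\overline{\bbB}_{tD}\quad\text{for }0<t\le\lambda .
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{John} to $K=\conv(S_x)\subset\overline{\bbB}_D$. As $0\in K$ and $E=-E$, we have $z\in nE$, so $K\subset 2nE$. For $0<t\le\lambda$, Proposition \ref{Convex} gives $tK\subset\lambda K\subset S_x$.
\end{proof}

For each $x$ we fix such a pair $z,E$, and we denote the semi-axes of $E$ by $a_1(x)\ge\dots\ge a_n(x)>0$.

\begin{lem}\label{ShortAxis}
We have $\inj(x)\le 2n\,a_n(x)$, and there is a point $y\in M$ with $\inj(y)\ge\frac\lambda2\,a_n(x)$.
\end{lem}

\begin{proof}
The first claim follows from $\bbB_{\inj(x)}\subset S_x\subset2nE$.

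For the second, let $U\subset T_xM$ be the open ball with center $p=\lambda z$ and radius $s=\lambda a_n(x)$, and let $y=\exp_xp$. By Corollary \ref{Ellipsoid}, $U$ lies in the interior of $S_x$ and in $\bbB_{1/2}$. So $s\le\frac12$, and $\exp_x|_U$ is a diffeomorphism onto an open set which changes lengths by a factor between $\frac12$ and $2$. A curve of length less than $s/2$ starting at $y$ therefore stays in $\exp_x(U)$, as its preimage is too short to approach $\partial U$.

Suppose that $\inj(y)<s/2$. By Lemma \ref{Klingenberg} ii) there is a nonconstant geodesic loop $\gamma$ at $y$ of length less than $s$. Both halves of $\gamma$ stay in $\exp_x(U)$. Thus $\gamma=\exp_x\circ\, u$ for a loop $u$ in $U$, based at $p$, of Euclidean length less than $2s\le1$. The loops $\exp_x(p+\tau(u-p))$, $\tau\in[0,1]$, are based at $y$, have length less than $2$, and contract $\gamma$. This contradicts Lemma \ref{Klingenberg} iii).
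\end{proof}


\section{Characterizing collapse of codimension one}

We prove one proposition for each of the two nontrivial implications. Let $\omega_n$ be the volume of the Euclidean unit ball, and let $\mathcal H^k$ be the Hausdorff measure defined by sums of $k$-th powers of diameters.

\begin{prop}\label{OneTwo}
Let $Y$ be a compact metric space with $\dimH(Y)>n-2$. There is $\eps=\eps(n,D,Y)\in(0,1]$ such that every $M\in\mfd$ with $\dGH(M,Y)<\eps$ satisfies
\[
\frac{\vol(B_r(x))}{\inj(x)}\ge\frac{\omega_n}{2n}\Big(\frac{\lambda\min\{r,1\}}2\Big)^{n}\eps^{n-1}\qquad\text{for all $x\in M$ and $r>0$.}
\]
\end{prop}

\begin{proof}
We first bound $a_{n-1}$ from below. Let $0<\eps\le1$, and suppose that some $M\in\mfd$ with $\dGH(M,Y)<\eps$ has a point $x$ with $a_{n-1}(x)\le\eps$. Let $V$ be the span of the $n-2$ longest axes of $E$. Every $v\in S_x\subset2nE$ is within $2n\eps$ of its orthogonal projection to $V$, which lies in $V\cap\overline{\bbB}_D$. This ball has an $\eps$-dense subset with at most $N=((1+2D)/\eps)^{n-2}$ points. Since $\exp_x(S_x)=M$, the image of this subset is $(2n+1)L\eps$-dense in $M$. Hence $Y$ is covered by at most $N$ closed balls of radius $((2n+1)L+2)\eps$.

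If this happened for arbitrarily small $\eps$, then $\mathcal H^{n-2}(Y)$ would be finite, contrary to the assumption. So we can fix $\eps\in(0,1]$ such that $a_{n-1}(x)>\eps$ whenever $\dGH(M,Y)<\eps$ and $x\in M$.

Now put $t=\lambda\min\{r,1\}$. By Corollary \ref{Ellipsoid}, the interior of $t(z+E)$ lies in the interior of $S_x$ and in $\bbB_{\min\{r,1\}}$. So $\exp_x$ maps it injectively into $B_r(x)$, with Jacobian at least $2^{-n}$. Together with Lemma \ref{ShortAxis} this gives
\[
\vol(B_r(x))\ge\omega_n\Big(\frac t2\Big)^na_1(x)\cdots a_n(x)\ge\omega_n\Big(\frac t2\Big)^n\eps^{n-1}\,\frac{\inj(x)}{2n}.\qedhere
\]
\end{proof}

\begin{prop}\label{ThreeOne}
Let $M_i\in\mfd$ converge to the compact metric space $Y$. If $C>0$ and $C\inj^{M_i}(y)\le\vol(M_i)$ for all $i$ and all $y\in M_i$, then
\[
\mathcal H^{n-1}(Y)\ge c(n,D)\,C>0 .
\]
\end{prop}

\begin{proof}
Let $x\in M_i$ and $\rho>0$. The set $S_x\cap\bbB_\rho\subset2nE\cap\bbB_\rho$ lies in a box with $n-1$ sides of length $2\rho$ and one side of length $4na_n(x)$. On $S_x$ the Jacobian of $\exp_x$ is at most $L^n$. With $y$ as in Lemma \ref{ShortAxis} and $A=2^{n+2}nL^n/\lambda$, we obtain
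\begin{equation}\label{upper}
\vol(B^{M_i}_\rho(x))\le A\rho^{n-1}\inj^{M_i}(y)\le\frac AC\,\rho^{n-1}\vol(M_i).
\end{equation}

It remains to apply the mass distribution principle. Let $(Y_j)$ be a countable cover of $Y$ by nonempty sets, and choose $y_j\in Y_j$ and $\rho_j>\diam(Y_j)$. By compactness, finitely many of the open balls $B_{\rho_j}(y_j)$ cover $Y$. For large $i$, the manifold $M_i$ is then covered by corresponding balls of radii $2\rho_j$. Summing \eqref{upper} over these balls and dividing by $\vol(M_i)$ gives
\[
1\le\frac AC\sum_j(2\rho_j)^{n-1}.
\]
As the numbers $\rho_j>\diam(Y_j)$ were arbitrary, $\sum_j\diam(Y_j)^{n-1}\ge 2^{1-n}C/A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
If $n=1$, each $M_i$ is a circle and the quotient in \eqref{condition} equals $\min\{2,2r/\diam(M_i)\}$, so all assertions hold. Let $n\ge2$.

Assume i). Every $M_i$ with $\dGH(M_i,Y)<1$ has diameter at most $\diam(Y)+2$. Proposition \ref{OneTwo}, applied with this number in place of $D$, provides $\eps(n,Y)$ and $C(n,r,Y)$ as in the last sentence of the theorem. Only finitely many $M_i$ have $\dGH(M_i,Y)\ge\eps(n,Y)$. On each of them $\inj\le D$, and $\vol(B_r(x))$ has a positive lower bound by compactness. This proves ii).

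Clearly ii) implies iii). If iii) holds, then $C\inj^{M_i}(y)\le\vol(B_r^{M_i}(y))\le\vol(M_i)$ for all $y\in M_i$. Proposition \ref{ThreeOne} gives $\mathcal H^{n-1}(Y)>0$, and i) follows.
\end{proof}

The proof of Proposition \ref{ThreeOne} uses the hypothesis at points $y$ over which we have little control. We close with an example showing that it would not be enough to assume it where the injectivity radius is smallest.

\begin{ex}[Lens spaces]
For $q\ge1$ put $p=q^2+1$ and $\zeta=e^{2\pi\sqrt{-1}/p}$. Let $M_q$ be the quotient of the unit sphere $\bbS^3\subset\mathbb C^2$ by the free action of $\bbZ_p$ generated by $(z_1,z_2)\mapsto(\zeta z_1,\zeta^qz_2)$. Every nontrivial element moves every point by at least $2\pi/p$, and the generator attains this value on $\{z_2=0\}$. Therefore
\[
\frac{\vol(M_q)}{\min_x\inj(x)}=\frac{2\pi^2/p}{\pi/p}=2\pi .
\]
As a subgroup of $T^2=\bbR^2/\bbZ^2$, this $\bbZ_p$ is the image of the square lattice spanned by $(1,q)/p$ and $(q,-1)/p$, whose mesh is $p^{-1/2}$. So $M_q$ converges to the interval $\bbS^3/T^2$, which has codimension two.
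\end{ex}


\end{document}
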